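\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathbf m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
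\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lap}{\mathcal L}

\begin{document}

\centerline{\Large\bf The period conjecture for generic twists}
\centerline{\Large\bf of irregular singular connections}

\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\parbox{11cm}{{\bf Abstract:} Let $\nabla$ be an integrable
connection, with arbitrary singularities at infinity, on a smooth
quasi-projective complex variety of any dimension, and let
$\omega_1,\dots,\omega_g$ be a basis of the logarithmic one-forms. The rapid
decay periods of $\nabla+\sum s_i\omega_i$ are entire functions of $s$. We
determine all algebraic relations among them over the field generated by $s$ and
the monodromy of the twist: the period matrix is a generic point of a torsor under
the convolution group of the holonomic $\cD$-module that $\nabla$ defines on
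the Albanese variety. Thus the analogue of Grothendieck's period conjecture holds
for a very general twist of every connection. For irreducible connections on
curves with at least three punctures, and for a large class in higher dimension,
the periods satisfy no relation beyond the value of their determinant.}}

\section{Introduction}

An integrable connection $(E,\nabla)$ on a smooth algebraic variety $U$ has two
cohomological invariants of different origin. Its de Rham cohomology is built from
algebraic differential forms and is defined over any field $k$ of definition of
the connection. Its homology is built from chains and flat sections and is defined
over any field $F$ of definition of the monodromy and the Stokes data. For regular
singular connections, integration is a perfect pairing between the two by
P.~Deligne's comparison theorem \cite{De}. For irregular ones the chains must be
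allowed to reach infinity where the flat sections decay rapidly. Perfectness was
then proved by S.~Bloch and H.~Esnault on curves \cite{BE}, by M.~Hien on surfaces
under a conjecture of C.~Sabbah \cite{H1}, and by Hien in all dimensions \cite{H2}
using the existence of good formal structures \cite{Mo,Ke}.

The period matrix is therefore well defined up to $\GL_N(k)$ on one side and
$\GL_N(F)$ on the other. Its determinant has been studied by F.~Loeser and
C.~Sabbah \cite{LS}, T.~Saito and T.~Terasoma \cite{ST} and A.~Beilinson
\cite{Be}, and defining it for irregular connections on surfaces is one of the
aims of \cite{H1}. The quadratic relations imposed by duality are worked out in
\cite{FSY}. The question behind these works is to find \emph{all} algebraic
relations among the periods over the compositum $kF$. Grothendieck's period
conjecture suggests the answer: the relations should come from geometric
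subobjects of tensor constructions, so that the Zariski closure of the period
matrix is a torsor under a Tannaka group. For families of motives this is a
theorem of J.~Ayoub \cite{Ay} and M.~Nori. For motives over number fields, a proof
in terms of Mumford--Tate groups has recently been announced (\cite{OA}, as
reported in \cite{Xi}). These results concern connections of geometric origin, and
we do not use them.

In this paper we answer the question for every connection, after a generic twist
of rank one. Let $a:U\to A$ be a morphism to a semi-abelian variety
$A=\C^g/\Lambda$, for instance the Albanese morphism, and put
\[
E_s:=\Big(E,\ \nabla+\sum\nolimits_i s_i\,a^*dz_i\Big),\qquad s\in\C^g .
\]
The de Rham cohomology $V$ of this family is a vector space over
$k=\C(s_1,\dots,s_g)$. Its rapid decay homology $B$ is a vector space over
$F=\C(e^{s\cdot\ell}:\ell\in\Lambda)$. The entries of the period matrix $\Pi$ are
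integrals $\int_\gamma e^{s\cdot z}\omega$. On the other hand, $a_+E$ is a
holonomic complex on $A$, and convolution attaches to it a linear algebraic group
$G$, of the kind introduced by O.~Gabber and F.~Loeser \cite{GL} and by
T.~Kr\"amer and R.~Weissauer \cite{KW}. Our main result, Theorem~\ref{thm:main},
says that the Zariski closure of $\Pi$ over $kF$ is $\Pi\cdot G$. In particular
\begin{equation}\label{eq:intro}
\mathrm{trdeg}_{kF}\,kF(\Pi)=\dim G .
\end{equation}
There is no hypothesis on the dimension, the rank or the singularities, and $E$
need not be semisimple. The same equality follows for the complex numbers $\Pi(s)$
at a very general $s$ (Corollary~\ref{cor:num}).

Let us explain where the difficulty lies. If $A$ is a torus, the periods are
Mellin transforms. They satisfy difference equations in $s$ \cite{LS}, the
elements of $F$ are periodic, and \eqref{eq:intro} belongs to the Galois theory of
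difference equations \cite{PS}. If $A$ is an abelian variety, no translation of
$s$ preserves the connection and no derivation preserves its monodromy. The usual
reasons for a Zariski closure to be a torsor are then missing.

What replaces them is the density of exponentials among entire functions. Suppose
that $\int_\gamma e^{s\cdot z}\omega$ vanishes for all $s$. Then it still vanishes
when $\omega$ is multiplied by an entire function on the universal covering of the
abelian part of $A$. Since this covering is Stein, $\gamma$ kills the whole
\emph{algebraic} $\cD_A$-module generated by $\omega$ (Theorem~\ref{thm:key}). So
every linear relation comes from a submodule. Polynomial relations are linear
relations on the powers $U^m$. This passage from subobjects to all relations is
familiar from the theory of formal periods, compare \cite{HW}. The converse, that
every submodule produces relations over $kF$, rests on the finiteness of tempered
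de Rham cohomology and is proved in the appendix.

Two consequences follow. If $a$ is a closed embedding, an irreducible connection is
determined by any one of its nonzero period functions (Corollary~\ref{cor:lin}).
If in addition $x+y$ determines $\{x,y\}$ on $U$ and the sum map is proper, then $G$
contains $\SL_N$. The period determinant is then the only invariant: the $N^2$ periods have transcendence degree $N^2-1$ over $kF(\det\Pi)$
(Theorem~\ref{thm:det}). This applies to every curve with at least three punctures
and to a dense open subset of every variety.

The twist is essential to the method. We prove nothing about a prescribed value of
$s$, such as $s=0$, where the problem contains the exponential period conjecture.

\medskip\noindent
{\bf Notational convention.} Varieties are over $\C$ unless a subscript indicates
an extension of scalars. $\cD$-modules are algebraic left modules, and $\DR$ is
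placed in degrees $\le0$. A property holds for \emph{very general} $s$ if it holds
outside a countable union of analytic hypersurfaces of $\C^g$.

\section{Twisted periods and the convolution group}

\subsection{The geometric situation}

Let $A$ be a semi-abelian variety of dimension $g$, given by an extension
\[
0\longrightarrow T\longrightarrow A\stackrel{p}{\longrightarrow}A_0\longrightarrow0
\]
of an abelian variety by a torus. Let $\fa=\C^g$ and $\fa_0$ be the Lie algebras
of $A$ and $A_0$, and write $A^\an=\fa/\Lambda$. The coordinates $z_i$ on $\fa$
give invariant forms $dz_i$ and invariant vector fields $\partial_i$ on $A$.

We fix a triple $(U,a,E)$. Here $U$ is a smooth quasi-projective variety, whose
components may have different dimensions, $a:U\to A$ is a morphism, and
$(E,\nabla)$ is a vector bundle on $U$ with an integrable connection. The twist
$E_s$ is defined as in the introduction, and we use the same notation for
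$\cD$-modules.

Let $\cM$ be the field of meromorphic functions of $s\in\C^g$. It contains
$k=\C(s)$ and the ring $R$ spanned by the functions $e^{s\cdot\ell}$,
$\ell\in\Lambda$. These functions are linearly independent, so
$R\cong\C[\Lambda]$. Let $F\subset\cM$ be the fraction field of $R$. We write
$\C_s$ for the $R$-module given by evaluation at $s$.

Let $U_\Lambda:=U^\an\times_{A^\an}\fa$, a covering of $U^\an$ with group
$\Lambda$, and let $z:U_\Lambda\to\fa$ be the projection. If
$T_+\subset T$ is the subgroup of positive real points, then
$\fa=\Lambda_\R\oplus\mathrm{Lie}\,T_+$. A subset of $U_\Lambda$ has {\bf bounded
argument} if its image in $\Lambda_\R$ is bounded. Its image in $\fa_0$ is then
bounded too.

Let $X$ be a smooth compactification of $U$ with normal crossing boundary $D$, and
let $\widetilde X$ be the real oriented blow-up of the components of $D$. The map
$p\circ a$ extends to $X$, and the torus coordinates of $a$ are locally monomials
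times units. Hence $U^\an\to\Lambda_\R/\Lambda$ extends real analytically to
$\widetilde X$. For the same reason $e^{s\cdot z}$ has moderate growth along $D$ on
every set of bounded argument, locally uniformly in $s$.

\subsection{Rapid decay homology (after M.~Hien)}

It is convenient to represent rapid decay cycles by differential forms, because
these behave well under products. Let $\cS^\bullet(U,E^\vee)$ be the de Rham
complex of smooth $E^\vee$-valued forms on $U$ all of whose derivatives decay
faster than any power of the distance to $D$. It does not depend on $X$. We use
Hien's theorem in the following form (\cite[\S\S3--4]{H1} for surfaces, \cite{H2}
in general).

\begin{theorem}[Hien]\label{thm:hien}
Let $U$ have pure dimension $n$ and let $X$ be good with respect to $E$. The
sheaves of rapidly decaying $E^\vee$-valued forms on $\widetilde X$ are a fine
resolution of the $\R$-constructible sheaf of rapidly decaying flat sections. The
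group $H^{2n-q}(\cS^\bullet(U,E^\vee))$ is the rapid decay homology
$H_q^{rd}(U;E^\vee)$, and $(\gamma,\omega)\mapsto\int_U\gamma\wedge\omega$ is a
perfect pairing between this group and $H^q_{dR}(U;E)$.
\end{theorem}

Good compactifications exist by \cite{Mo,Ke}. Let $\cS^\bullet_\Lambda$ be the
complex of rapidly decaying $E^\vee$-valued forms on $U_\Lambda$ whose support has
bounded argument. We call its closed elements {\bf cycles}. It is a complex of
$R$-modules, with $e^{s\cdot\ell}$ acting by push-forward along the translation by
$\ell$. Put
\[
B:=H^*(\cS^\bullet_\Lambda)\otimes_RF,\qquad V:=H^*_{dR}(U_k;E_s),
\]
where all degrees are taken together.

\begin{lemma}\label{lem:spec}
The spaces $B$ and $V$ are finite-dimensional. For very general $s$, a given basis
of $B$ specializes to a basis of $H^{rd}_*(U;E_s^\vee)$, and a given basis of $V$
specializes to a basis of $H^*_{dR}(U;E_s)$.
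\end{lemma}

\begin{proof}
Choose a compactly supported smooth function $\rho$ on $\Lambda_\R$ whose
$\Lambda$-translates sum to $1$, and pull it back to $U_\Lambda$. Its derivatives
have moderate growth. Cutting a form into pieces with the translates of $\rho$
exhibits $\cS^q_\Lambda$ as a direct summand of $\cS^q_\Lambda\otimes_\C R$, so it
is flat over $R$. The map
$\gamma\mapsto\sum_\ell\ell^*(e^{s\cdot z}\gamma)$ gives an isomorphism
\[
\cS^\bullet_\Lambda\otimes_R\C_s\cong\cS^\bullet(U,E_s^\vee),
\]
whose inverse is multiplication by $\rho\,e^{-s\cdot z}$. By
Theorem~\ref{thm:hien}, $\cS^\bullet_\Lambda$ computes the cohomology of the
compact space $\widetilde X$ with coefficients in a constructible sheaf tensored
with a local system of free $R$-modules of rank one. Its cohomology is therefore
finitely generated. After inverting one nonzero element of $R$ it becomes free and
commutes with specialization.

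On the de Rham side, the triple and the basis are defined over a countable field
$K\subset\C$. If $s_1,\dots,s_g$ are algebraically independent over $K$,
specialization is just an extension of scalars.
\end{proof}

We may always assume that $U$ is affine. Indeed, by Jouanolou's lemma there is a
bundle of affine spaces $U'\to U$ with $U'$ affine. Pull-back to $U'$ is an
isomorphism on de Rham cohomology and only renumbers the cohomology modules of
$a_+E$. Integration of cycles along the fibres is transposed to pull-back, so it
is an isomorphism on $B$ by Theorem~\ref{thm:hien} and Lemma~\ref{lem:spec}.

For affine $U$, the space $V$ is spanned by closed algebraic forms $\omega(s)$
which are polynomial in $s$. For such a form and a cycle $\gamma$, the {\bf period}
\begin{equation}\label{eq:period}
\langle\gamma,\omega\rangle(s):=\int_{U_\Lambda}e^{s\cdot z}\,\gamma\wedge\omega(s)
\end{equation}
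is an entire function. This defines a pairing $B\times V\to\cM$ which is $F$-linear
in the first variable and $k$-linear in the second. Its value at $s$ is Hien's
pairing for $E_s$. By Lemma~\ref{lem:spec} it gives an isomorphism
\[
\Pi:V\otimes_k\cM\stackrel{\sim}{\longrightarrow}B^\vee\otimes_F\cM .
\]

\subsection{Holonomic modules on the semi-abelian variety}

For a $\cD_A$-module $N$, let $s_i$ act on $N$ by $-\partial_i$ and put
\[
V(N):=\Gamma(A,N)\otimes_{\C[s]}k .
\]
The next lemma is a form of generic vanishing, well known for tori \cite{LS} and
for abelian varieties \cite{Ro,Sc}.

\begin{lemma}\label{lem:van}
One has $H^i(A_k,\DR(N_s))=H^i(A,N)\otimes_{\C[s]}k$. If $N$ is holonomic, this
vanishes for $i\ne0$. In particular $N\mapsto V(N)$ is exact on holonomic modules.
\end{lemma}

\begin{proof}
The Koszul complex of the commuting operators $\partial_i+s_i$ on $N[s]$ is a
resolution of $N$. Its localization at $k$ is $\DR(N_s)$. This gives the formula
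and the vanishing for $i<0$. If $A=A_0$, the vanishing for $i>0$ follows by
Poincar\'e duality from the same statement for the dual module. This argument works
over any field of characteristic zero.

In general, choose the coordinates so that $dz_1,\dots,dz_h$ is a basis of the
invariant forms on $A_0$. Over $\C(s_{h+1},\dots,s_g)$, twist $N$ by
$\sum_{i>h}s_idz_i$ and apply $p_+$. Since $p$ is affine, the result is a holonomic
complex in degrees $\le0$. Now apply the abelian case.
\end{proof}

We attach to the triple $(U,a,E)$ the holonomic module
\[
M:=\bigoplus\nolimits_i\mathcal H^i(a_+E).
\]
Let $U$ be affine and put $\cF^q:=a_*(\Omega^q_U\otimes E)$. Up to a shift on each
component, $a_+E$ is the complex $\cC^q:=\cD_A\otimes_{\cO_A}\cF^q$ with the
$\cD_A$-linear differential
\begin{equation}\label{eq:d}
d(1\otimes\sigma)=1\otimes\nabla\sigma-\sum\nolimits_i\partial_i\otimes(a^*dz_i\wedge\sigma).
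\end{equation}
The sheaves $\cC^q$ have no higher cohomology, because the graded pieces of the
order filtration are sums of copies of $\cF^q$. Under $s_i=-\partial_i$, the
complex $\Gamma(A,\cC^\bullet)$ becomes the de Rham complex
$\Gamma(U,\Omega^\bullet_U\otimes E)[s]$ of $E_s$. A global cocycle defines a
section of $M$. By Lemma~\ref{lem:van} the hypercohomology spectral sequence
degenerates over $k$, so this map gives an identification
\[
V=V(M).
\]
Every submodule $N\subset M$ thus defines a subspace $V(N)\subset V$. We denote its
annihilator by
\[
B_N:=\{\gamma\in B\mid\langle\gamma,V(N)\rangle=0\}.
\]

\subsection{The group and statement of the main result}

For $m\ge0$ consider the triple formed by $U^m$, the morphism
$(x_j)\mapsto\sum a(x_j)$ and the connection $E^{\boxtimes m}$. By the K\"unneth
formula its de Rham space is $V^{\otimes m}$. Given cycles
$\gamma_1,\dots,\gamma_m$, push their exterior product forward along the covering
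$(U_\Lambda)^m\to(U^m)_\Lambda$. The result is a cycle. Up to a sign depending only
on the degrees, which we absorb into the cycle, its period on
$\omega_1\otimes\dots\otimes\omega_m$ is $\prod_j\langle\gamma_j,\omega_j\rangle$.
Since the period pairings are perfect, this identifies the homology of the triple
with $B^{\otimes m}$.

For a finite sequence $\m=(m_1,\dots,m_r)$ take the disjoint union of these
triples. We denote its holonomic module by $M^\m$. Its spaces are
$V^\m=\bigoplus_jV^{\otimes m_j}$ and $B^\m=\bigoplus_jB^{\otimes m_j}$, and its
period isomorphism is $\Pi^\m=\bigoplus_j\Pi^{\otimes m_j}$.

\begin{definition}
The {\bf convolution group} of $(U,a,E)$ is the closed $k$-subgroup
$G\subset\GL(V)$ which stabilizes $V(N)\subset V^\m$ for all $\m$ and all
$\cD_A$-submodules $N\subset M^\m$.
\end{definition}

The definition is purely algebraic and makes no reference to cycles or integrals.
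The isomorphisms from $V\otimes_kkF$ to $B^\vee\otimes_FkF$ form a variety over
$kF$, and $\Pi$ is an $\cM$-point of it. Let $Z$ be the smallest closed
$kF$-subvariety containing $\Pi$.

\begin{theorem}[Period conjecture for the generic twist]\label{thm:main}
Let $(E,\nabla)$ be an integrable connection on a smooth quasi-projective variety
$U$, and let $a:U\to A$ be a morphism to a semi-abelian variety.
\begin{enumerate}
\item[(i)] A subspace of $V$ is the annihilator of a subset of $B$ if and only if
it equals $V(N)$ for a submodule $N\subset M$. For every such $N$ one has
$\dim_FB_N+\dim_kV(N)=\dim_kV$.
\item[(ii)] One has $Z_\cM=\Pi\cdot G_\cM$. In particular the periods generate a
field of transcendence degree $\dim G$ over $kF$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:num}
Fix bases of $V$ and $B$ and a countable field $K\subset\C$. For very general $s$,
the entries of the period matrix $\Pi(s)$ of $E_s$ have transcendence degree at
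least $\dim G$ over $K(s_1,\dots,s_g,\ e^{s\cdot\ell}:\ell\in\Lambda)$. Equality
holds if $K$ contains a suitable finitely generated field.
\end{corollary}

\begin{remark}\label{rem:tannaka}
Modulo the modules killed by $V$, the module $M^{(m)}$ is the $m$-th convolution
power of $M$, and $V$ is a fibre functor for convolution. By Chevalley's theorem a
closed subgroup of $\GL_N$ is determined by its stable subspaces in sums of tensor
powers. Hence $G$ is a $k$-form of the Tannaka group of $M$ in the sense of
\cite{GL,KW,Sc}, in the situations treated there. The proof of
Theorem~\ref{thm:main} does not use this, but it makes known computations
available. For example, let $U$ be the Fano surface of a smooth cubic threefold,
suitably translated in its Albanese variety, and let $E$ be trivial. The group is
$E_6$ in dimension $27$ by \cite{Kr1}. So the $729$ twisted periods have
transcendence degree exactly $78$.
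\end{remark}

\section{The Laplace transform of a cycle}

In this section $U$ is affine. We extend the period pairing from the global
sections of $M$ to its sections on the universal covering of $A_0$.

\subsection{Sections on the universal covering}

Let $\pi:\fa_0\to A_0^\an$ be the exponential map. For a quasi-coherent sheaf $\cF$
on $A$ put
\[
\cF^\sharp:=\varinjlim\nolimits_{\cG}\ \Gamma(\fa_0,\pi^*\cG^\an),
\]
where $\cG$ runs over the coherent $\cO_{A_0}$-submodules of $p_*\cF$. This is a
module over $\cO^\sharp:=\cO_A^\sharp$, and it receives $\Gamma(A,\cF)$. If $\cF$ is
a $\cD_A$-module, then $\partial_i$ is a differential operator from $\cG$ to the
coherent sheaf $\cG+\partial_i\cG$. So $\cF^\sharp$ is a module over
$\cD_A^\sharp=\cO^\sharp[\partial_1,\dots,\partial_g]$.

Let $\Xi\subset\C^g$ be the group of those $\lambda$ for which the restriction of
$e^{\lambda\cdot z}$ to $\mathrm{Lie}\,T$ is a character of $T$. It contains the
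dual space $\fa_0^*$.

\begin{lemma}\label{lem:sharp}
\begin{enumerate}
\item[(i)] The functor $\cF\mapsto\cF^\sharp$ is exact and commutes with direct
sums.
\item[(ii)] The ring $\cO^\sharp$ is spanned by the functions
$fe^{\lambda\cdot z}$ with $f\in\cO(\fa_0)$ and $\lambda\in\Xi$.
\item[(iii)] The space $(\cF^q)^\sharp$ is spanned by the products $f\sigma$ with
$f\in\cO(\fa_0)$ and $\sigma\in\Gamma(U,\Omega^q_U\otimes E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The morphism $p$ is affine. An exact sequence of quasi-coherent sheaves on
$A_0$ is a filtered union of exact sequences of coherent ones. Now apply Cartan's
Theorem~B on $\fa_0$.

(ii) The sheaf $p_*\cO_A$ is the direct sum of its weight spaces under $T$, which
are line bundles. The sections of one of them over $\fa_0$ are the entire functions
on $\fa$ of the given weight under $\mathrm{Lie}\,T$. Dividing by a suitable
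$e^{\lambda\cdot z}$ gives a function on $\fa_0$.

(iii) The graph of $p\circ a$ is closed in $U\times A_0$, and $U$ is affine. Hence
$\Gamma(U,\Omega^q_U\otimes E)\otimes_\C\cO_{A_0}\to p_*\cF^q$ is surjective. Apply
Theorem~B as in (i).
\end{proof}

\subsection{Construction of the transform}

\begin{proposition}\label{prop:lap}
Every cycle $\gamma$ defines a linear map $\Lap_\gamma:M^\sharp\to\cO(\C^g)$ with
the following properties, for all $\mu\in M^\sharp$.
\begin{enumerate}
\item[(i)] $\Lap_\gamma(\partial_i\mu)=-s_i\,\Lap_\gamma(\mu)$.
\item[(ii)] $\Lap_\gamma(e^{\lambda\cdot z}\mu)(s)=\Lap_\gamma(\mu)(s+\lambda)$ for
$\lambda\in\Xi$.
\item[(iii)] For fixed $s$, the linear form $f\mapsto\Lap_\gamma(f\mu)(s)$ on
$\cO(\fa_0)$ is continuous for uniform convergence on compact sets.
\item[(iv)] $\Lap_\gamma(\omega)=\langle\gamma,\omega\rangle$ for
$\omega\in\Gamma(A,M)$.
\end{enumerate}
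\end{proposition}

\begin{proof}
Lemma~\ref{lem:sharp}(i), applied to the order filtration, gives
$(\cC^q)^\sharp=\bigoplus_\alpha\partial^\alpha(\cF^q)^\sharp$. An element
$\sigma\in(\cF^q)^\sharp$ defines a holomorphic $E$-valued form on $U_\Lambda$. By
Lemma~\ref{lem:sharp}(iii) this form has moderate growth on the support of
$\gamma$. We can therefore put
\[
\Lap_\gamma(\partial^\alpha\sigma):=(-s)^\alpha\int_{U_\Lambda}e^{s\cdot z}\,\gamma\wedge\sigma .
\]
This satisfies (i) on $(\cC^\bullet)^\sharp$. For $f\in\cO^\sharp$, moving $f$ past
$\partial^\alpha$ by the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\Lap_\gamma(f\,\partial^\alpha\sigma)
=(-1)^{|\alpha|}\int_{U_\Lambda}\partial^\alpha\big(fe^{s\cdot z}\big)\,\gamma\wedge\sigma .
\end{equation}
This formula implies (ii). It also implies (iii), by the Cauchy estimates, because
the support of $\gamma$ has bounded image in $\fa_0$.

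Formula \eqref{eq:d} remains valid for $\sigma\in(\cF^q)^\sharp$, and it gives
\[
\Lap_\gamma(d\sigma)=\int_{U_\Lambda}\gamma\wedge\nabla\big(e^{s\cdot z}\sigma\big).
\]
This integral vanishes by Stokes' theorem, since $\gamma$ is closed and decays
rapidly. Together with (i), this shows that $\Lap_\gamma$ kills all coboundaries.
By exactness $M^\sharp$ is the cohomology of $(\cC^\bullet)^\sharp$, so
$\Lap_\gamma$ induces a map on $M^\sharp$ satisfying (i)--(iii).

For the class of a global cocycle, (iv) is the definition \eqref{eq:period}. Both
sides of (iv) are $\C[s]$-linear, and such classes span $V(M)$ over $k$. Hence (iv)
holds in general.
\end{proof}

\subsection{Linear relations come from submodules}

\begin{theorem}\label{thm:key}
For every $\gamma\in B$ there is a submodule $N\subset M$ such that
\[
\{\omega\in V\mid\langle\gamma,\omega\rangle=0\}=V(N).
\]
\end{theorem}

\begin{proof}
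After clearing a denominator, $\gamma$ is a cycle. We claim that
$\ker\Lap_\gamma$ is a $\cD_A^\sharp$-submodule of $M^\sharp$. Let
$\Lap_\gamma(\mu)=0$. By Proposition~\ref{prop:lap}(i) and (ii), the kernel contains
$\partial_i\mu$ and $e^{\lambda\cdot z}\mu$ for $\lambda\in\Xi$. The exponentials
with $\lambda\in\fa_0^*$ span a dense subspace of $\cO(\fa_0)$: the closure of
their span contains their derivatives with respect to $\lambda$ at $0$, hence all
polynomials. By (iii) the kernel contains $f\mu$ for every $f\in\cO(\fa_0)$. The
claim now follows from Lemma~\ref{lem:sharp}(ii).

Let $W\subset\Gamma(A,M)$ be the space of sections with
$\langle\gamma,\omega\rangle=0$, and let $N\subset M$ be the $\cD_A$-submodule
generated by $W$. The annihilator of $\gamma$ in $V$ is spanned by $W$, so it is
contained in $V(N)$.

Conversely, apply Lemma~\ref{lem:sharp}(i) to the surjection
$\cD_A\otimes_\C W\to N$. It shows that $N^\sharp$ is generated by $W$ over
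$\cD_A^\sharp$. By the claim and (iv), $\Lap_\gamma$ vanishes on $N^\sharp$, and in
particular on $\Gamma(A,N)$. Hence $\gamma$ annihilates $V(N)$.
\end{proof}

\section{Algebraic relations among the periods}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The annihilator of a subset of $B$ is a finite intersection of annihilators of
single elements. It has the form $V(N)$ by Theorem~\ref{thm:key} and the exactness
of $V$. The dimension formula is Theorem~\ref{thm:app} of the appendix. Since the
pairing is perfect, the formula implies that $V(N)$ is the annihilator of $B_N$.

(ii) We work with points over an algebraic closure of $\cM$. Let $\varphi$ be a
polynomial over $kF$ in the entries of an isomorphism $u$, and suppose that
$\varphi(\Pi)=0$. After clearing denominators, $\varphi$ is a sum of monomials each
of whose coefficients is a product of an element of $k$ and an element of $F$.
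Therefore
\[
\varphi(u)=(u^\m\omega)(\gamma)\qquad\text{for some }\m,\ \omega\in V^\m,\ \gamma\in B^\m ,
\]
and $\varphi(\Pi)=0$ says that $\langle\gamma,\omega\rangle=0$. Apply
Theorem~\ref{thm:key} to the triple of index $\m$. It gives a submodule
$N\subset M^\m$ with $\omega\in V(N)$ and $\gamma\in B_N$. For $h\in G$ the vector
$h^\m\omega$ lies in the span of $V(N)$, so $\varphi(\Pi h)=0$. This proves
$\Pi\cdot G\subset Z$.

For the other inclusion, let $N\subset M^\m$ be any submodule. The equations
$(u^\m\omega)(\gamma)=0$, for $\omega\in V(N)$ and $\gamma\in B_N$, are defined over
$kF$ and hold at $\Pi$. So they hold at every $u\in Z$. By the dimension formula
they say that $u^\m$ maps $V(N)$ \emph{onto} the annihilator of $B_N$, as $\Pi^\m$
does. Hence $\Pi^{-1}u$ stabilizes every $V(N)$ and belongs to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:num}]
The subring of $\cM$ generated by $K$, the $s_i$, the $e^{s\cdot\ell}$ and the
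entries of $\Pi$ is countable. Evaluation at a very general point is defined and
injective on it. Elements which are algebraically independent over $kF$ remain so
over any subfield, which gives the inequality. Equality holds once $K$ contains the
coefficients of a finite set of equations for $Z$.
\end{proof}

For a submodule $N\subset M$, the {\bf periods of $N$} are the entries of the matrix
of the perfect pairing between $B/B_N$ and $V(N)$.

\begin{corollary}\label{cor:lin}
\begin{enumerate}
\item[(i)] Let $S_1,\dots,S_r\subset M$ be pairwise non-isomorphic simple
submodules. Then all their periods together are linearly independent over $kF$.
\item[(ii)] If $S\subset M^\m$ is simple and $V(S)\ne0$, then $G$ acts absolutely
irreducibly on $V(S)$.
\end{enumerate}
\end{corollary}

If $a$ is a closed embedding, (i) applies to the direct images of pairwise
non-isomorphic irreducible connections. Two of them never share a nonzero period
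function.

\begin{proof}
(i) We show that $\bigoplus_i(B/B_{S_i})\otimes_\C V(S_i)\to\cM$ is injective.
Suppose that $\sum_i\sum_{j\in J_i}\langle\gamma_j,\omega_j\rangle=0$, with
$\omega_j\in V(S_i)$ for $j\in J_i$. Apply Theorem~\ref{thm:key} to a disjoint union
of copies of the triple, and intersect the resulting submodule with
$\bigoplus_iS_i\otimes\C^{J_i}$. We obtain a submodule $N$ such that $V(N)$ contains
$(\omega_j)$ and is killed by $(\gamma_j)$. By Schur's lemma
$N=\bigoplus_iS_i\otimes W_i$ with subspaces $W_i\subset\C^{J_i}$. Thus
$(\omega_j)_{j\in J_i}\in V(S_i)\otimes W_i$, while
$\sum_jw_j\gamma_j\in B_{S_i}$ for every $w\in W_i$. It follows that
$\sum_{j\in J_i}\gamma_j\otimes\omega_j=0$ in $(B/B_{S_i})\otimes_\C V(S_i)$.

(ii) Restriction to $V(S)$ is a $kF$-morphism from $Z$ to the space of linear maps
$V(S)\to(B^\m/B_S)^\vee$. By (i) for the triple of index $\m$, its image lies in no
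hyperplane. Since $Z_\cM=\Pi\cdot G_\cM$, the image of $G$ spans $\End(V(S))$.
\end{proof}

\section{The determinant of periods}

We now give a geometric condition under which the determinant accounts for all
relations. Call an irreducible closed subvariety $Y\subset A$ of positive dimension
a {\bf Sidon subvariety} if the sum map $Y\times Y\to A$ is finite and its nonempty
fibres are the sets $\{(x,y),(y,x)\}$. The use of this property together with
Larsen's alternative \cite{Ka} is taken from the $\ell$-adic theory, see
\cite{FFK}.

\begin{theorem}\label{thm:det}
Let $U$ be a smooth dense open subset of a Sidon subvariety $Y\subset A$, and let
$E$ be an irreducible connection on $U$ with arbitrary singularities. Let
$S\subset M$ be its intermediate extension, $\Pi_S$ the period matrix of $S$, and
$d=\dim V(S)\ge1$. Then the image of $G$ in $\GL(V(S))$ contains $\SL(V(S))$, and
\[
\mathrm{trdeg}_{kF(\det\Pi_S)}\,kF(\Pi_S)=d^2-1 .
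\]
If $U=Y$, then $S=M$ and $\Pi_S=\Pi$.
\end{theorem}

We first restrict the finite groups that can occur. On abelian varieties stronger
statements are due to R.~Weissauer and T.~Kr\"amer, see \cite{Kr2}.

\begin{lemma}\label{lem:finite}
Let $N\subset M$ be a submodule such that the image $\overline G$ of $G$ in
$\PGL(V(N))$ is finite, and let $\Gamma$ be its group of geometric points. Then the
group $\mathrm{Inn}(\Gamma)$ of inner automorphisms is abelian.
\end{lemma}

\begin{proof}
Let $G_B$ be the $F$-subgroup of $\GL(B^\vee)$ which stabilizes the annihilators of
all the subspaces $B_{N'}\subset B^\m$. Let $\overline G_B$ be its image in
$\PGL((B/B_N)^\vee)$. By Theorem~\ref{thm:main}(i), conjugation by $\Pi$ is an
isomorphism $\iota$ between $\overline G$ and $\overline G_B$ over $\cM$. The
finite $F$-scheme $\overline G_B$ spreads out to an \'etale covering $P$ of the
complement of a hypersurface $\Delta$ in the torus
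$\mathrm{Spec}\,R=\Hom(\Lambda,\C^\times)$. We claim that $P$ has trivial monodromy
around every component of $\Delta$.

Put $\chi_s(\ell)=e^{s\cdot\ell}$. By Remark~\ref{rem:twist}, tensoring $E$ with a
flat line bundle from $A_0$ translates $P$ by a character $\chi$ of $H_1(A_0,\Z)$,
and every such character occurs. The map $(\chi,s)\mapsto\chi\chi_s$ is a
submersion. By Sard's theorem we may therefore assume, for the proof of the claim,
that $s\mapsto\chi_s$ is transversal to the strata of $\Delta$.

Let $\phi\in R$ be an equation of a component of $\Delta$. On a general line in
$\C^g$, it is an exponential sum with at least two terms, so it has infinitely many
zeros. Hence the analytic hypersurface $\{\phi=0\}\subset\C^g$ lies in no algebraic
hypersurface. It therefore has a point $s_0$ near which the $k$-scheme
$\overline G$ spreads out to an \'etale covering, and for which $\chi_{s_0}$ is a
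smooth point of $\Delta$. Off an analytic hypersurface, $\iota$ identifies this
covering with the pull-back of $P$. By transversality, a small loop around
$\{\phi=0\}$ near $s_0$ maps to a meridian of the component. This proves the claim.

Thus $P$ extends to an \'etale covering of the torus. The points of
$\overline G_B$ are then defined over $\C(e^{s\cdot\ell/m}:\ell\in\Lambda)$ for some
$m$. This field is contained in $\cM$, and the Galois group of $F$ acts on the
points through an abelian group $H$ of automorphisms. Through $\iota$, the points
of $\overline G$ are defined over $\cM$. They are even defined over $k$, because $k$
is algebraically closed in $\cM$.

Let $\overline\Pi$ be the projective period matrix of $N$. By
Theorem~\ref{thm:main}(ii), all points of $\overline\Pi\cdot\Gamma$ are conjugate
over $kF$. Hence the isomorphisms $\iota\circ\mathrm{Inn}(\Gamma)$ which they induce
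are conjugates of $\iota$, and so lie in $H\circ\iota$. Therefore
$\mathrm{Inn}(\Gamma)$ embeds in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Put $W=V(S)$. We may assume $d\ge2$. The module $S\boxtimes S$ is simple and the
sum map is finite on its support. Its direct image $S*S$ is therefore the
intermediate extension of its restriction to any dense open subset of $Y+Y$. Over a
small enough such subset, the sum map is an \'etale double covering whose involution
exchanges the factors. The two eigenspaces of the involution are connections which
pull back to $E\boxtimes E$, so they are irreducible. Hence $S*S=S_+\oplus S_-$ with
$S_\pm$ simple.

By the K\"unneth formula, $V(S_+)$ and $V(S_-)$ are $\mathrm{Sym}^2W$ and
$\bigwedge^2W$ in some order. The natural map $S*S\to M^{(2)}$ induces the inclusion
$W^{\otimes2}\subset V^{\otimes2}$, so it is injective on $S_+$ and on $S_-$. By
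Corollary~\ref{cor:lin}(ii), $G$ acts absolutely irreducibly on $W$,
$\mathrm{Sym}^2W$ and $\bigwedge^2W$. Its image in $\GL(W)$ is thus reductive, and
\[
\dim\End_G(W\otimes W^\vee)=\dim\End_G(W\otimes W)=2 .
\]
So $\mathfrak{sl}(W)$ is absolutely irreducible. The Lie algebra of the image
$\overline G\subset\PGL(W)$ is a submodule of it. Consequently $\overline G$ is
either finite or equal to $\PGL(W)$.

Suppose that $\overline G$ is finite. A central element acts on $\mathfrak{sl}(W)$
by a scalar which respects the bracket, so it is trivial. By
Lemma~\ref{lem:finite} the group is then abelian, hence trivial. This contradicts
the irreducibility of $\mathfrak{sl}(W)$.

Therefore the image of $G$ contains $\SL(W)$. By Theorem~\ref{thm:main}(ii), the
Zariski closure of $\Pi_S$ is a union of fibres of the determinant. This gives the
transcendence degree.
\end{proof}

The theorem covers the following cases.

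\medskip\noindent
{\bf Curves with punctures.} Let $U=C\smallsetminus\Sigma$, where $C$ is a smooth
projective curve of genus $g_C$ and $|\Sigma|\ge3$. Embed $U$ in the generalized
Jacobian $A$ of modulus $\Sigma$. The forms $a^*dz_i$ are a basis of
$H^0(C,\Omega^1_C(\Sigma))$. A nontrivial equation $x+y=x'+y'$ would give a
nonconstant function of degree at most two which is constant on $\Sigma$, and this
is impossible.

For properness, consider the quotient of $A$ by its maximal compact subgroup, which
is $\R^\Sigma/\R$. The map from $U$ to it has one coordinate for each point of
$\Sigma$, with a logarithmic pole at that point and bounded elsewhere. If $(x,y)$
leaves every compact subset of $U^2$, then one of the coordinates of $x+y$ is large
while another stays bounded. So the sum map is proper, and $U$ is a Sidon
subvariety.

Theorem~\ref{thm:det} thus applies to the full Bloch--Esnault period matrix of every
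irreducible connection on $U$. By Deligne's index formula its size is
$d=\mathrm{rank}(E)\,(2g_C-2+|\Sigma|)+\sum_{x\in\Sigma}\mathrm{irr}_x(E)$.

\medskip\noindent
{\bf Projective curves.} A non-hyperelliptic curve of genus $g\ge3$ is a Sidon
subvariety of its Jacobian. For the trivial connection one obtains the $(2g-2)^2$
integrals $\int_\gamma\exp(\sum_is_i\int\omega_i)\,\eta$, where
$\omega_1,\dots,\omega_g$ is a basis of the holomorphic differentials. They satisfy
no relation beyond the value of their determinant.

\medskip\noindent
{\bf Higher dimension.} Let $X\subset\mathbb P^r$ be irreducible of positive
dimension, and let $l_0,\dots,l_t$ be linear forms whose squares span the quadratic
forms. Suppose that $U=X\smallsetminus\{l_0\cdots l_t=0\}$ is smooth and nonempty.
Embed it in $\mathbb G_m^t$ by the functions $l_j/l_0$. The products $l_j(x)l_j(y)$
determine the symmetric tensor $xy$. Hence they define a morphism
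$X\times X\to\mathbb P^t$ whose fibres are the unordered pairs, and $U\times U$ is
the preimage of the torus. So $U$ is a Sidon subvariety. Every irreducible variety of
positive dimension has a dense open subset of this form.

\appendix
\section{Rationality of the subspaces defined by submodules}

Here we prove the dimension formula used in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:app}
For every submodule $N\subset M$ one has $\dim_FB_N=\dim_kV-\dim_kV(N)$.
\end{theorem}

If $A$ is an abelian variety, this follows from the constructibility of
$\DR(N^\an)$. In general we must also control the growth at the boundary of $A$.

\subsection{Cohomology with moderate growth}

Let $W$ be a subanalytic open subset of a compact complex manifold $\overline Y$.
Let $\cT_W$ be the sheaf on $\overline Y$ of smooth functions on $W$ all of whose
derivatives have moderate growth along the boundary of $W$, and let
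$\cT_W^{0,\bullet}$ be its Dolbeault complex. We use the following known facts.
\begin{enumerate}
\item[(a)] The sheaves $\cT_W$ satisfy the Mayer--Vietoris exact sequence. If $W$
is the complement of a divisor $D$, then $\cT_W^{0,\bullet}$ is a resolution of
$\cO(*D)$ \cite{KS1}.
\item[(b)] For every holonomic complex $\mathcal N$ on $\overline Y$, the
hypercohomology of $\DR(\mathcal N\otimes^L_\cO\cT_W^{0,\bullet})$ is
finite-dimensional. This follows from the constructibility of tempered solutions
\cite{Mor}, see also \cite{KS2}.
\end{enumerate}

Let $Y$ be $A$ or $U$. Choose smooth projective compactifications $\overline Y$ with
normal crossing boundary such that $a$ extends to
$\bar a:\overline U\to\overline A$. Let $\cT_{Y,\Lambda}$ be the sheaf on
$\overline Y^\an$ of smooth functions on the covering $Y_\Lambda$ which, locally on
$\overline Y$, have support of bounded argument and derivatives of moderate growth.
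It is a $\cD$-module and an $R$-module, with $e^{s\cdot\ell}$ acting by $\ell^*$.
For a holonomic complex $N$ on $Y$, with direct image $\overline N$ on
$\overline Y$, put
\[
C(Y,N):=R\Gamma\big(\overline Y^\an,\ \DR(\overline N^\an\otimes^L_\cO\cT_{Y,\Lambda}^{0,\bullet})\big).
\]
This is a complex of $R$-modules, functorial in $N$. Up to a shift, $C(U,E)$ is the
complex of smooth $E$-valued forms on $U_\Lambda$ with derivatives of moderate
growth and support of bounded argument.

\begin{lemma}\label{lem:temp}
\begin{enumerate}
\item[(i)] The cohomology of $C(Y,N)$ is finitely generated over $R$.
\item[(ii)] For every $s$ there is an isomorphism
$C(Y,N)\otimes^L_R\C_s\cong R\Gamma(Y,\DR(N_s))$, functorial in $N$.
\item[(iii)] There is a morphism $C(A,a_+E)\to C(U,E)$ which specializes, for every
$s$, to the usual identification of the de Rham cohomologies.
\end{enumerate}
\end{lemma}

\begin{proof}
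(i) Cover $\Lambda_\R/\Lambda$ by finitely many small open boxes. The preimages
$W_I\subset Y$ of their intersections are subanalytic in $\overline Y$, and the
covering $Y_\Lambda$ is trivial over them. By (a), $\cT_{Y,\Lambda}$ has a finite
\v Cech resolution by sums of the sheaves $\cT_{W_I}\otimes_\C R$. Cohomology on a
compact space commutes with direct sums, so the claim follows from (b).

(ii) The cut-off function of Lemma~\ref{lem:spec} shows that $\cT_{Y,\Lambda}$ is
flat over $R$. It also shows that
\begin{equation}\label{eq:taus}
\tau\longmapsto\tau_s:=\sum\nolimits_\ell\ell^*(e^{-s\cdot z}\tau)
\end{equation}
identifies $\cT_{Y,\Lambda}\otimes_R\C_s$ with $\cT_Y$, equipped with the connection
$d+s\cdot dz$. Now use (a) and GAGA.

(iii) The projection formula for the proper map $\bar a$ identifies $C(A,a_+E)$ with
the de Rham cohomology of $\overline E^\an$ tensored with the inverse image of
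$\cT_{A,\Lambda}^{0,\bullet}$. Pull-back of forms maps this inverse image to
$\cT_{U,\Lambda}^{0,\bullet}$. Both steps are natural in the coefficients and
compatible with the inclusion of meromorphic functions into functions of moderate
growth. So they commute with the isomorphisms in (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:app}}

For a holonomic module $N$ on $A$ put $T(N):=H^0(C(A,N))\otimes_RF$. By
Lemma~\ref{lem:temp}(i) and (ii), a basis of $T(N)$ specializes at a very general
$s$ to a basis of $H^0(A,\DR(N_s))$. So does a basis of $V(N)$, as in
Lemma~\ref{lem:spec}. The same holds for complexes.

The identification $V(M)=V$ is induced by the morphisms
\[
\mathcal H^i(a_+E)[-i]\longleftarrow\tau_{\le i}\,a_+E\longrightarrow a_+E ,
\]
up to signs which depend only on the degree and hence preserve $B$. By
Lemma~\ref{lem:van}, these morphisms are isomorphisms on twisted de Rham cohomology
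in degree $i$ for very general $s$. So they are isomorphisms on
$H^i(C(A,-))\otimes_RF$. With Lemma~\ref{lem:temp}(iii) we obtain an identification
$T(M)=H^*(C(U,E))\otimes_RF$ which is compatible with specialization.

Let $N\subset M$ and $r=\dim V(N)$. Represent the image of a basis of $T(N)$, after
clearing denominators, by closed forms $\tau^1,\dots,\tau^r\in C(U,E)$. For very
general $s$, the classes of $\tau^1_s,\dots,\tau^r_s$ span the same subspace of
$H^*_{dR}(U;E_s)$ as a basis of $V(N)$. Hence a cycle $\gamma$ lies in $B_N$ if and
only if its periods on the $\tau^j_s$ vanish for very general $s$. By
\eqref{eq:taus} these periods are
\[
\int_{U_\Lambda}e^{s\cdot z}\,\gamma\wedge\tau^j_s
=\sum_{\ell\in\Lambda}e^{-s\cdot\ell}\int_{U_\Lambda}\gamma\wedge\ell^*\tau^j .
\]
The sum is finite, because both supports have bounded argument. It is thus an
element of $R$, and it depends $R$-linearly on $\gamma$. So $B_N$ is cut out in $B$
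by $r$ linear equations over $F$, and $\dim B_N\ge\dim V-r$. The opposite inequality
holds because the period pairing is perfect. \qed

\begin{remark}\label{rem:twist}
Let $L$ be a flat line bundle on $A_0$. Tensoring $E$ with the pull-back of $L$
replaces each $M^\m$ by $M^\m\otimes p^*L$. A flat trivialization of $L$ on $\fa_0$
identifies the complexes $\cS^\bullet_\Lambda$ and $C(Y,N)$ with their twisted
versions. This identification multiplies the action of $\Lambda$ by the monodromy
character of $L$. By the description of $B_N$ just obtained, all the subspaces
$B_N\subset B^\m$ are then transformed by the corresponding translation of
$\Hom(\Lambda,\C^\times)$.
\end{remark}

\end{document}
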